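\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\E{\mathcal E}
\def\U{\mathcal U}
\def\e{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Partial hyperbolicity by twisting]{Simply connected partially hyperbolic systems by twisting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of a theorem of Gogolev, Ontaneda and Rodriguez Hertz: in each dimension $d\ge 6$, some closed simply connected manifold carries an ergodic, volume preserving, partially hyperbolic diffeomorphism. Their perturbation and metric estimates on the Kummer surface are replaced by a high power of a single twist. The derivative of this power grows linearly, while its action on second cohomology grows quadratically.
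\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a diffeomorphism of a closed manifold $M$. One says that $F$ is {\it partially hyperbolic} if $TM$ has a continuous $DF$-invariant splitting $E^s\oplus E^c\oplus E^u$ into non-zero subbundles such that, for some Riemannian metric and some $\lambda>1$,
$$
\|DF(v^s)\|\le\lambda^{-1},\qquad \|DF(v^s)\|<\|DF(v^c)\|<\|DF(v^u)\|,\qquad \lambda\le\|DF(v^u)\|
$$
whenever $v^s\in E^s$, $v^c\in E^c$, $v^u\in E^u$ are unit vectors. The classical examples come from affine maps of homogeneous spaces and from Anosov flows, and they live on manifolds with infinite fundamental group. Gogolev, Ontaneda and Rodriguez Hertz showed that the fundamental group can be trivial.

\begin{theorem}[Main Theorem, \cite{GORH}]\label{thm_main}
In every dimension $d\ge 6$ there is a closed simply connected manifold $M$ with a $C^\infty$ partially hyperbolic diffeomorphism $F\colon M\to M$ that preserves a smooth volume and is ergodic with respect to it.
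\end{theorem}

Their example has since been used as a building block for surgery~\cite{G} and as an example of fiberwise Anosov dynamics~\cite{Z}, but we know of no second proof. The hard part of the original proof is a derivative bound for a diffeomorphism of the Kummer surface~\cite[Proposition~10.4]{GORH}. It requires a two-parameter perturbation, a sharp estimate in a special Hermitian metric, control of the passages of orbits through collars, and an adapted metric. We use a different diffeomorphism, for which the bound reduces to the inequality $Cn<4n^2$ for large $n$. We also shorten the bundle theory by using Chern classes, and we treat all $d\ge6$ at once, without Ornstein theory or auxiliary ergodic diffeomorphisms of spheres.

\begin{remark}
The framework is that of~\cite{GORH}. It includes the $A$-maps of torus bundles, the Kummer surface with dynamics induced by two copies of an Anosov map of $\T^2$, and the use of a fiber translation to obtain ergodicity. However, no result of that paper is assumed. We quote only textbook facts: basic algebraic topology, Kummer's construction, the cone criterion, and the ergodicity of volume preserving Anosov diffeomorphisms.
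\end{remark}

Section~\ref{sec_informal} explains the idea. Sections~\ref{sec_bundles} and~\ref{sec_construction} reduce the theorem to three properties of a base map, Sections~\ref{sec_space} and~\ref{sec_dynamics} produce that map, and Section~\ref{sec_proof} concludes.

\section{Informal description of the proof}\label{sec_informal}

A diffeomorphism $f$ of a simply connected manifold lifts to a torus bundle whose Chern classes form a basis of an $f^*$-invariant sublattice of $H^2$. Along the fibers the lift has the eigenvalues of $f^*$ on this sublattice. For partial hyperbolicity we need eigenvalues $\mu^{\pm1}$ that dominate $Df$.

Domination is plausible because $H^2$ measures areas while $Df$ measures lengths. A linear map of $\T^4$ with eigenvalues $\lambda,\lambda,\lambda^{-1},\lambda^{-1}$ has $\mu=\lambda^2$. To kill the fundamental group one divides by $\pm1$ and resolves the sixteen singular points. Unfortunately the induced map has multiplier exactly $\lambda^2$ on an exceptional curve. The estimates of~\cite{GORH} serve to break this tie by a small margin.

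We avoid the tie altogether. We keep the map unchanged near the exceptional curves, and compose it with the $n$-th power of a twist supported away from them. The resolution then costs only a constant factor, whose value is irrelevant. The derivative is $O(n)$, whereas $\mu$ is of order $n^2$. The twist is monotone, so the map on the torus remains Anosov, and hence ergodic, for every $n$.

Dehn twists were used to produce partially hyperbolic maps in~\cite{BPP,BGP}, where the point is that the twist does not destroy an existing partially hyperbolic structure. Quadratic growth on $H^2$ is familiar from parabolic automorphisms of complex surfaces~\cite{Giz,C}.

\section{Principal $\T^k$-bundles and $A$-maps}\label{sec_bundles}

Manifolds are connected, and manifolds, diffeomorphisms and principal bundles are $C^\infty$. Let $\T^k=\R^k/\Z^k$ and let $p\colon M\to Y$ be a principal $\T^k$-bundle over a closed manifold, with the action written $z\mapsto z+t$. Its Chern class is a column $c=(c_1,\dots,c_k)$ of elements of $H^2(Y;\Z)$. We use two standard facts, which follow coordinatewise from the case of circle bundles (see, e.g., \cite{K,Hus}).

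\begin{enumerate}
\item[(3.a)] The Chern class gives a bijection from equivalence classes of principal $\T^k$-bundles to $H^2(Y;\Z)^k$, and it commutes with pull-back. Composing the transition functions with $A\in GL(k,\Z)$ changes $c$ to $Ac$.
\item[(3.b)] The boundary map $\pi_2(Y)\to\pi_1(\T^k)=\Z^k$ of the bundle is, up to sign, evaluation of $c$.
\end{enumerate}

Following~\cite{GORH}, we call a diffeomorphism $F\colon M\to M$ an {\it $A$-map covering} $f\colon Y\to Y$ if
$$
p\circ F=f\circ p\qquad\text{and}\qquad F(z+t)=F(z)+At .
$$
The next proposition is the part of~\cite[Sections 4--7]{GORH} that we need.

\begin{prop}\label{prop_lift}
Let $Y$ be simply connected and let $c_1,\dots,c_k$ be a basis of a direct summand of $H^2(Y;\Z)$. Let $f$ be a diffeomorphism of $Y$ with $f^*c=Ac$, where $A\in GL(k,\Z)$. Then the total space $M$ of the bundle with Chern class $c$ is simply connected and admits an $A$-map covering $f$.
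\end{prop}

\begin{proof}
By the Hurewicz and universal coefficient theorems, $H^2(Y;\Z)$ is the free abelian group $\operatorname{Hom}(\pi_2(Y),\Z)$. The $c_i$ are part of a basis of this group, so $c\colon\pi_2(Y)\to\Z^k$ is onto. By (3.b) and the exact sequence $\pi_2(Y)\to\Z^k\to\pi_1(M)\to\pi_1(Y)$, the group $\pi_1(M)$ is trivial.

Let $M'$ be the bundle obtained by composing the transition functions of $M$ with $A$. In charts, the formula $(y,t)\mapsto(y,At)$ defines a diffeomorphism $M\to M'$ that turns translation by $t$ into translation by $At$. By (3.a), the bundles $M'$ and $f^*M$ are equivalent. The composition $M\to M'\cong f^*M\to M$ is an $A$-map covering $f$.
\end{proof}

\section{The construction}\label{sec_construction}

For a diffeomorphism $f$ of a closed Riemannian manifold $Y$ put
$$
L(f)=\max_{y\in Y}\,\max\{\|D_yf\|,\|D_y(f^{-1})\|\}\ \ge 1 .
$$
Consider the following assumptions.

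\begin{enumerate}
\item[($*$1)] There is an $f^*$-invariant subspace $W\subset H^2(Y;\Q)$ of dimension $k\ge2$ on which $f^*$ is diagonalizable over $\R$, with eigenvalues $\mu>1$, $\mu^{-1}$ and $1$, the last with multiplicity $k-2$.
\item[($*$2)] $L(f)<\mu$.
\item[($*$3)] The map $f$ preserves a smooth volume and is ergodic with respect to it.
\end{enumerate}

\begin{theorem}\label{thm_construction}
Suppose that $Y$ is simply connected and $f$ satisfies \textup{($*$1)--($*$3)}. Then some closed simply connected manifold of dimension $\dim Y+k$ carries an ergodic, volume preserving, partially hyperbolic diffeomorphism.
\end{theorem}

The lattice $\Lambda=W\cap H^2(Y;\Z)$ has rank $k$ and satisfies $f^*\Lambda=\Lambda$. It is a direct summand, because $H^2(Y;\Z)/\Lambda$ is torsion free. Choose a basis $c$ of $\Lambda$ and write $f^*c=Ac$. Then $A\in GL(k,\Z)$ is diagonalizable with the eigenvalues listed in ($*$1). Proposition~\ref{prop_lift} gives a bundle $p\colon M\to Y$ with $M$ simply connected, and an $A$-map $F$ covering $f$. For $t\in\T^k$ the map
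$$
F_t(z)=F(z)+t
$$
is also an $A$-map covering $f$. Thus Theorem~\ref{thm_construction} follows from the next two lemmas. The first corresponds to~\cite[Theorem 8.2]{GORH}; we prove it with the usual geometric series.

\begin{lemma}\label{lemma_ph}
Every $A$-map $F\colon M\to M$ covering $f$ is partially hyperbolic.
\end{lemma}

\begin{proof}
Choose a connection form $\theta$, that is, a $\T^k$-invariant $\R^k$-valued 1-form on $M$ that is the identity on each vertical space $\ker D_zp=\R^k$. The form $F^*\theta-A\theta$ is $\T^k$-invariant and vanishes on vertical vectors, so it equals $p^*\alpha$ for a 1-form $\alpha$ on $Y$. In an eigenbasis of $A$ this reads
$$
F^*\theta^u=\mu\theta^u+p^*\alpha^u,\qquad
F^*\theta^s=\mu^{-1}\theta^s+p^*\alpha^s,\qquad
F^*\theta^0=\theta^0+p^*\alpha^0,
$$
where $\theta^0$ and $\alpha^0$ take values in $\R^{k-2}$. By ($*$2), the series
$$
\omega^u=\theta^u+\sum_{j\ge0}\mu^{-j-1}p^*(f^j)^*\alpha^u,\qquad
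\omega^s=\theta^s-\sum_{j\ge1}\mu^{1-j}p^*(f^{-j})^*\alpha^s
$$
converge uniformly. Shifting the index gives $F^*\omega^u=\mu\omega^u$ and $F^*\omega^s=\mu^{-1}\omega^s$.

On vertical vectors $\omega^u,\omega^s$ agree with $\theta^u,\theta^s$. Hence, for $\e>0$, the map
$$
v\longmapsto(a,b,\xi,w)=\big(\omega^u(v),\ \omega^s(v),\ \e\theta^0(v),\ Dp(v)\big)
$$
identifies $TM$ continuously with $\R\oplus\R\oplus\R^{k-2}\oplus p^*TY$. Give $TM$ the direct sum metric. In these coordinates
$$
DF(a,b,\xi,w)=\big(\mu a,\ \mu^{-1}b,\ \xi+\e\alpha^0(w),\ Df(w)\big).
$$
Let $E^u$ be the first summand, $E^s$ the second, and $E^c$ the sum of the other two. These bundles are invariant. Lengths in $E^u$ are multiplied by $\mu$, lengths in $E^s$ are multiplied by $\mu^{-1}$, and unit vectors $v\in E^c$ satisfy
\begin{equation}\label{eq_center}
L(f)^{-1}-\e\|\alpha^0\|\le\|DF(v)\|\le L(f)+\e\|\alpha^0\| .
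\end{equation}
For small $\e$ both bounds lie strictly between $\mu^{-1}$ and $\mu$. These gaps persist when our continuous metric is replaced by a nearby smooth one.
\end{proof}

Give $M$ the smooth volume that, in each bundle chart, is the product of the invariant volume on $Y$ and Haar measure on $\T^k$. The second lemma uses the classical device of avoiding a countable set of eigenvalues (cf.~\cite{PS}).

\begin{lemma}\label{lemma_erg}
Each $F_t$ preserves volume, and $F_t$ is ergodic for almost every $t$.
\end{lemma}

\begin{proof}
In charts $F_t$ has the form $(y,x)\mapsto(f(y),Ax+\gamma(y))$, so it preserves volume. Hence $U_t\psi=\psi\circ F_t$ is a unitary operator on $L^2(M)$. Fourier expansion along the fibers gives an orthogonal decomposition
$$
L^2(M)=\bigoplus_{m\in\Z^k}H_m,\qquad
H_m=\{\psi:\ \psi(z+x)=e^{2\pi i\,m\cdot x}\psi(z)\text{ for all }x\in\T^k\}.
$$
We have $U_tH_m=H_{A^Tm}$, and $U_t=e^{2\pi i\,m\cdot t}U_0$ on $H_m$. Since $L^2(M)$ is separable, $U_0$ has at most countably many eigenvalues. Therefore, for almost every $t$, none of the numbers $e^{-2\pi i\,m\cdot t}$ with $m\ne0$ is an eigenvalue of $U_0$. Fix such a $t$.

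Let $\psi=\sum\psi_m$ be $U_t$-invariant, so that $U_t\psi_m=\psi_{A^Tm}$ for all $m$. If $A^Tm\neq m$, then $m$ has a non-zero component in the $\mu$- or $\mu^{-1}$-eigenspace of $A^T$, so its orbit is infinite. The norms $\|\psi_m\|$ are square summable and constant along this orbit, so $\psi_m=0$. If $A^Tm=m\ne0$, then $U_0\psi_m=e^{-2\pi i\,m\cdot t}\psi_m$, so $\psi_m=0$ by the choice of $t$. Thus $\psi=\psi_0$ is the pull-back of an $f$-invariant function on $Y$, and it is constant by~($*$3).
\end{proof}

\section{The base space}\label{sec_space}

We recall Kummer's construction. Let $T=\C^2/(\Z+i\Z)^2$, let $\iota(z)=-z$, and let $\Sigma$ be the set of sixteen fixed points of $\iota$. Let $\beta\colon\widehat T\to T$ be the complex blow-up at $\Sigma$. The involution lifts to $\widehat T$, and the {\it Kummer surface} is the quotient
$$
q\colon\widehat T\to X=\widehat T/\iota .
$$
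It is a closed, simply connected complex surface, and $dz_1\wedge dz_2$ induces a nowhere vanishing holomorphic 2-form $\eta$ on it; see~\cite[Chapters V and VIII]{BHPV} and~\cite[Section 3.3]{Sc}.

Let $\E=q(\beta^{-1}(\Sigma))$ be the union of the sixteen exceptional curves. The map $q\circ\beta^{-1}\colon T\setminus\Sigma\to X\setminus\E$ is a double cover. It induces a flat metric on $X\setminus\E$. It also pushes Lebesgue measure forward to a constant multiple of $\eta\wedge\bar\eta$, which we take as the smooth volume on $X$.

Call a diffeomorphism $G$ of $T$ {\it admissible} if it commutes with $\iota$ and is holomorphic near $\Sigma$. Such a map preserves $\Sigma$. Blowing up and dividing by $\iota$ are natural under equivariant local biholomorphisms, so $G$ lifts to $\widehat T$ and then descends to a diffeomorphism $G_X$ of $X$. The assignment $G\mapsto G_X$ respects composition.

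\begin{lemma}\label{lemma_H2}
There is an injective linear map $J\colon H^2(T;\Q)\to H^2(X;\Q)$ such that $G_X^*\circ J=J\circ G^*$ for every admissible $G$.
\end{lemma}

\begin{proof}
The map $\beta^*$ is injective because $\beta$ has degree one. The involution acts by $-1$ on $H^1(T;\Q)$, hence trivially on $H^2(T;\Q)=\bigwedge^2H^1(T;\Q)$. So the image of $\beta^*$ lies in the $\iota$-fixed subspace of $H^2(\widehat T;\Q)$. By the transfer theorem~\cite[Chapter III]{Br}, $q^*$ maps $H^2(X;\Q)$ isomorphically onto that subspace. Put $J=(q^*)^{-1}\beta^*$. The required identity holds because $\beta$ and $q$ intertwine the lift of $G$ with $G$ and $G_X$, respectively.
\end{proof}

\section{The base dynamics --- powers of a twist}\label{sec_dynamics}

Fix a smooth, odd, non-decreasing function $\varphi\colon\R\to\R$ that vanishes near $0$ and satisfies $\varphi(x+\frac12)=\varphi(x)+1$. To get one, integrate from $0$ a smooth, even, non-negative, $\frac12$-periodic function that vanishes near $0$ and has integral $1$ over a period. Define diffeomorphisms of $\T^2$ by
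$$
B(x,y)=(2x+y,\ x+y),\qquad h(x,y)=(x,\ y+\varphi(x)),\qquad g_n=B\circ h^n\quad(n\ge1).
$$
They all commute with $(x,y)\mapsto(-x,-y)$.

Identify $T$ with $\T^2\times\T^2$ by $z\mapsto(\operatorname{Re}z,\operatorname{Im}z)$. Then $B\times B$ is complex linear. The map $h\times h$ is the identity near $\Sigma$, because $\varphi$ takes integer values near $\frac12\Z$. So both maps are admissible, and we can define
$$
f_0=(B\times B)_X,\qquad \tau=(h\times h)_X,\qquad f_n=(g_n\times g_n)_X=f_0\circ\tau^n .
$$

\begin{prop}\label{prop_base}
There are a Riemannian metric on $X$ and a constant $C$ such that the following hold for all $n\ge1$.
\begin{enumerate}
\item The subspace $V=J(H^2(T;\Q))$ is $f_n^*$-invariant, and $f_n^*|_V$ is diagonalizable over $\R$ with eigenvalues $\mu_n,\mu_n^{-1},1,1,1,1$, where $\mu_n>4n^2$.
\item $L(f_n)\le Cn$.
\item For every $\ell\ge1$, the diffeomorphism $f_n\times\dots\times f_n$ of $X^\ell$ preserves the product volume and is ergodic.
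\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $\varphi(x+1)=\varphi(x)+2$, the map $g_n$ is homotopic to the automorphism
$$
\begin{pmatrix}2&1\\1&1\end{pmatrix}\begin{pmatrix}1&0\\2n&1\end{pmatrix}
=\begin{pmatrix}2n+2&1\\2n+1&1\end{pmatrix}.
$$
This matrix has determinant $1$ and trace $2n+3$, so its eigenvalues are $\lambda_n^{\pm1}$ with $\lambda_n>2n$. Thus the action of $g_n\times g_n$ on $H^1(T;\R)$ is diagonalizable with eigenvalues $\lambda_n,\lambda_n,\lambda_n^{-1},\lambda_n^{-1}$. Its exterior square is diagonalizable with eigenvalues $\lambda_n^2,\lambda_n^{-2},1,1,1,1$. Put $\mu_n=\lambda_n^2$ and apply Lemma~\ref{lemma_H2}.

(2) The map $\tau$ is the identity on an open neighborhood $\U$ of $\E$. Fix any Riemannian metric on $X$ that agrees with the flat one outside $\U$. On $\U$ the derivative of $\tau^{\pm n}$ is the identity. The complement of $\U$ is $\tau$-invariant, so there the norm of the derivative can be computed on the flat torus. Since $h^{\pm n}(x,y)=(x,\,y\pm n\varphi(x))$, we get $L(\tau^n)\le1+n\max\varphi'$. Therefore
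$$
L(f_n)\le L(f_0)\,L(\tau^n)\le Cn,\qquad C=L(f_0)\,(1+\max\varphi').
$$

(3) With $r=n\varphi'(x)\ge0$ we have
$$
Dg_n=\begin{pmatrix}2+r&1\\1+r&1\end{pmatrix},\qquad
(Dg_n)^{-1}=\begin{pmatrix}1&-1\\-1-r&2+r\end{pmatrix}.
$$
The determinant is $1$, so $g_n$ preserves area. The first matrix maps each non-zero vector $v$ of the cone $\{v_1v_2\ge0\}$ into the interior of that cone. The second does the same for the cone $\{v_1v_2\le0\}$. In both cases each coordinate of the image has absolute value at least $|v_1|+|v_2|$, so the length of $v$ is multiplied by at least $\sqrt2$. Strict invariance and uniform expansion of these two cones imply that $g_n$ is Anosov~\cite[Corollary 6.4.8]{KH}.

Hence the product of $2\ell$ copies of $g_n$ is a volume preserving Anosov diffeomorphism of $T^\ell$. By Anosov's theorem~\cite{A}, every volume preserving $C^2$ Anosov diffeomorphism of a closed connected manifold is ergodic. Applying $q\circ\beta^{-1}$ in each factor exhibits $f_n\times\dots\times f_n$, with the product volume, as a measure theoretic factor of this ergodic system.
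\end{proof}

\section{Proof of the Main Theorem}\label{sec_proof}

Write $d=4\ell+k$ with $\ell\ge1$ and $2\le k\le5$. Fix an integer $n\ge C$, so that
$$
L(f_n)\le Cn<4n^2<\mu_n .
$$
Let $Y=X^\ell$ with the product metric, and let $f=f_n\times\dots\times f_n$. Then $Y$ is simply connected and $L(f)=L(f_n)$.

By Proposition~\ref{prop_base}(1), the rational vector space $V$ is the direct sum of the image and the kernel of $(f_n^*-\mathrm{id})|_V$, which have dimensions $2$ and $4$. Add to the image any $(k-2)$-dimensional subspace of the kernel. Let $W\subset H^2(Y;\Q)$ be the pull-back of this sum under the first projection $Y\to X$. The projection is injective on cohomology and intertwines $f$ with $f_n$, so $W$ satisfies ($*$1) with $\mu=\mu_n$. Assumption ($*$2) is the displayed inequality, and ($*$3) is Proposition~\ref{prop_base}(3). Theorem~\ref{thm_construction} now gives the required diffeomorphism on a closed simply connected manifold of dimension $4\ell+k=d$. \qed

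\section{Final remarks}

\subsection{Bunching}
We have $L(f_n)\le C\sqrt{\mu_n}$. Given $\delta>0$, it follows from~(\ref{eq_center}) that for large $n$ and small $\e$ the center rates lie between $\mu_n^{-1/2-\delta}$ and $\mu_n^{1/2+\delta}$, while the stable and unstable rates are $\mu_n^{-1}$ and $\mu_n$. Examples with bunching of this kind were announced without proof in~\cite[Section 12.3]{GORH}.

\subsection{The square root is optimal}
For any diffeomorphism $f$ and any closed 2-form $\omega$ we have $\|(f^j)^*\omega\|\le L(f)^{2j}\|\omega\|$. Hence every eigenvalue $\mu$ of $f^*$ on $H^2$ satisfies $|\mu|\le L(f)^2$. Up to a constant factor, the maps $f_n$ are therefore as slow as their action on cohomology allows.

\begin{thebibliography}{GORH}

\bibitem[A]{A} D.~V.~Anosov, {\it Geodesic flows on closed Riemannian manifolds of negative curvature.} Trudy Mat. Inst. Steklov. 90 (1967).

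\bibitem[BHPV]{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven, {\it Compact complex surfaces.} Second edition, Springer, 2004.

\bibitem[BGP]{BGP} C.~Bonatti, A.~Gogolev, R.~Potrie, {\it Anomalous partially hyperbolic diffeomorphisms II: stably ergodic examples.} arXiv:1506.07804.

\bibitem[BPP]{BPP} C.~Bonatti, K.~Parwani, R.~Potrie, {\it Anomalous partially hyperbolic diffeomorphisms I: dynamically coherent examples.} arXiv:1411.1221.

\bibitem[Br]{Br} G.~Bredon, {\it Introduction to compact transformation groups.} Academic Press, 1972.

\bibitem[C]{C} S.~Cantat, {\it Sur la dynamique du groupe d'automorphismes des surfaces K3.} Transform. Groups 6 (2001), 201--214.

\bibitem[Giz]{Giz} M.~Gizatullin, {\it Rational $G$-surfaces.} Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 110--144.

\bibitem[G]{G} A.~Gogolev, {\it Surgery for partially hyperbolic dynamical systems I: Blow-ups of invariant submanifolds.} Geom. Topol. 22 (2018), 2219--2252.

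\bibitem[GORH]{GORH} A.~Gogolev, P.~Ontaneda, F.~Rodriguez Hertz, {\it New partially hyperbolic dynamical systems I.} Acta Math. 215 (2015), 363--393; arXiv:1407.7768.

\bibitem[Hus]{Hus} D.~Husemoller, {\it Fibre bundles.} Third edition, Springer, 1994.

\bibitem[KH]{KH} A.~Katok, B.~Hasselblatt, {\it Introduction to the modern theory of dynamical systems.} Cambridge University Press, 1995.

\bibitem[K]{K} S.~Kobayashi, {\it Principal fibre bundles with the 1-dimensional toroidal group.} T\^ohoku Math. J. (2) 8 (1956), 29--45.

\bibitem[PS]{PS} C.~Pugh, M.~Shub, {\it Ergodic elements of ergodic actions.} Compositio Math. 23 (1971), 115--122.

\bibitem[Sc]{Sc} A.~Scorpan, {\it The wild world of 4-manifolds.} American Mathematical Society, 2005.

\bibitem[Z]{Z} D.~Zhang, {\it Structural stability for fibrewise Anosov diffeomorphisms on principal torus bundles.} arXiv:2105.07118.

\end{thebibliography}

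\end{document}
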